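\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[mathscr]{euscript}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pD}{{}^{p}\mathscr{D}}
\newcommand{\ptau}{{}^{p}\tau}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title[A direct construction of induced t-structures]
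{A direct construction of induced t-structures on semiorthogonal components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuznetsov, Liu, and Perry proved that a noetherian t-structure on a
triangulated category $\langle \cB, \cC \rangle$ which restricts to~$\cB$
induces a t-structure on~$\cC$. We give a short proof that builds the
truncation triangles directly, by alternately taking cones and truncating.
It needs no torsion pairs, tilting, spectral sequences, or auxiliary
t-structure. The same construction recovers their perverse t-structure, and
shows that the theorem remains true with ``artinian'' in place of
``noetherian''.
\end{abstract}

\maketitle

\section{Introduction}

Semiorthogonal components of the derived category of a smooth proper variety
behave in many respects like derived categories of varieties. It is
nevertheless hard to find bounded t-structures on them, because the standard
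truncation functors seldom preserve a component. Kuznetsov, Liu, and
Perry~\cite{KLP} found a criterion that overcomes this when the truncation
functors preserve the \emph{complementary} component. They applied it to
residual categories of Enriques surfaces and to most known phantom categories,
among other examples; further phantoms are treated in~\cite{MXY}.

In this note we derive their criterion directly from the basic properties of
t-structures.

\subsection{Induced t-structures}

Let $\cD = \langle \cB, \cC \rangle$ be a semiorthogonal decomposition, and let
$\tau = (\cD^{\le 0}, \cD^{\ge 0})$ be a t-structure on~$\cD$. One says that
$\tau$ \textsf{restricts} to~$\cB$ if
$(\cB \cap \cD^{\le 0}, \cB \cap \cD^{\ge 0})$ is a t-structure on~$\cB$, and
likewise for~$\cC$. In general, one can keep one of the two intersections and
define the other half by orthogonality:
\begin{align}
\label{eq:induced-C}
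\cC^{\le 0} &\coloneqq \cC \cap \cD^{\le 0}, &
\cC^{\ge 0} &\coloneqq \{\, C \in \cC \mid \Hom(\cC^{\le 0}, C[-1]) = 0 \,\},
\\
\label{eq:induced-B}
\cB^{\ge 0} &\coloneqq \cB \cap \cD^{\ge 0}, &
\cB^{\le 0} &\coloneqq \{\, B \in \cB \mid \Hom(B[1], \cB^{\ge 0}) = 0 \,\}.
\end{align}
When these pairs are t-structures, they are called \textsf{connectively} and
\textsf{coconnectively induced}, respectively. The result we reprove is the
following.

\begin{theorem}[{\cite[Theorem~1.3]{KLP}}]
\label{thm:main}
Let $\tau$ be a t-structure on a triangulated category~$\cD$ with a
semiorthogonal decomposition $\cD = \langle \cB, \cC \rangle$.
\begin{enumerate}[label={\textup{(\alph*)}}]
\item\label{main-a}
Suppose that $\tau$ restricts to~$\cB$ and has noetherian heart.
Then~\eqref{eq:induced-C} is a t-structure on~$\cC$.
\item\label{main-b}
Suppose that $\tau$ restricts to~$\cC$ and has artinian heart.
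Then~\eqref{eq:induced-B} is a t-structure on~$\cB$.
\end{enumerate}
In both cases the new t-structure is bounded whenever $\tau$ is.
\end{theorem}

The idea is as follows. To truncate an object $C \in \cC$, start from
$\tau^{\ge 0}C$. As long as the current object receives a nonzero morphism from
an object of~$\cC^{\le 0}$, take the cone and apply~$\tau^{\ge 0}$ again. Each
round replaces the degree zero cohomology by a proper quotient, so the process
stops. Everything discarded on the way projects into~$\cC^{\le 0}$, and
therefore the projection of the final object to~$\cC$ is the truncation of~$C$
in degrees~$\ge 1$.

\begin{remark}[The earlier proofs]
The proof in~\cite{KLP} starts by bounding the t-amplitude of the projection
onto~$\cC$ \cite[Lemma~4.7]{KLP}. It then constructs a torsion pair in the
heart, tilts~$\tau$ by the theorem of Happel, Reiten, and
Smal{\o}~\cite{HRS}, and uses a spectral sequence to show that the tilt lowers
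the amplitude \cite[Lemma~2.16, Proposition~5.5, Corollary~5.6]{KLP}. Finally,
it transfers the tilted t-structure to~$\cC$ by a theory of projected
t-structures \cite[Lemmas~4.2 and~4.4]{KLP}. A second proof
\cite[Appendix~A]{KLP} uses compactly generated t-structures and needs an extra
hypothesis. We keep the amplitude bound, which we reprove in
Lemma~\ref{lem:amplitude}, and replace the remaining steps by the process just
described (Lemma~\ref{lem:kill}).
\end{remark}

\begin{remark}[Related constructions]
Killing morphisms by successive cones is the idea of the small object argument.
Its infinite form produces t-structures on categories with coproducts
\cite[Theorem~A.1]{AJS}. Broomhead, Pauksztello, and Ploog
\cite[\S\S2--3]{BPP} build truncation triangles by alternating the truncations
of several t-structures, and study when this terminates. The closest statement
to Lemma~\ref{lem:kill} is a theorem of Polishchuk \cite[Theorem~1.2.1]{Pol}:
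for noetherian~$\tau$, every extension closed subcategory between
$\cD^{\le -1}$ and~$\cD^{\le 0}$ is the connective part of a t-structure. That
theorem could replace the middle step of the proof in~\cite{KLP}, but its own
proof rests on torsion pairs and tilting. We use none of these results;
Polishchuk's theorem is in fact an immediate consequence of
Lemma~\ref{lem:kill}.
\end{remark}

\subsection{Complements}

Theorem~\ref{thm:main} has a refinement \cite[Theorem~5.7]{KLP}, which presents
the induced t-structure as the image of a perverse t-structure on~$\cD$
generalizing one of Bridgeland's~\cite{Bri}. We recover all of it in
Theorem~\ref{thm:perverse} by running the same process with a different class
of test objects. A third class of test objects gives a statement that appears
to be new: in each part of Theorem~\ref{thm:main}, either of the two chain
conditions suffices (Theorem~\ref{thm:either}).

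\subsection{Organization of the paper}

The standard facts we need are listed in~\S\ref{sec:prelim}.
Theorem~\ref{thm:main} is proved in~\S\ref{sec:induced}. The two complements,
on which that proof does not depend, occupy~\S\ref{sec:complements}.

\subsection{Conventions}

Subcategories are strictly full, and images of functors are essential images.
For a subcategory~$\cS$, we write $\Hom(\cS, Y) = 0$ if $\Hom(S, Y) = 0$ for
all $S \in \cS$, and similarly in the other variable. The \textsf{fiber} of a
morphism~$f$ is $\fib(f) \coloneqq \cone(f)[-1]$. No enhancement is assumed,
and t-structures may be unbounded or degenerate.

\section{Preliminaries}
\label{sec:prelim}

This section fixes notation. Throughout the paper,
$\cD = \langle \cB, \cC \rangle$ is a semiorthogonal decomposition, $\tau$ is a
t-structure on~$\cD$, and $\cC^{\le 0}$, $\cC^{\ge 0}$, $\cB^{\ge 0}$ are
defined by~\eqref{eq:induced-C} and~\eqref{eq:induced-B}.

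\subsection{Semiorthogonal decompositions}

By definition, $\cB$ and $\cC$ are triangulated subcategories with
$\Hom(\cC, \cB) = 0$ such that every $X \in \cD$ fits into a distinguished
triangle
\begin{equation}
\label{eq:sod}
\gamma^! X \to X \to \beta^* X,
\qquad \gamma^! X \in \cC, \quad \beta^* X \in \cB.
\end{equation}
Here $\gamma^!$ is right adjoint to the inclusion $\gamma \colon \cC \to \cD$
and $\beta^*$ is left adjoint to the inclusion $\beta \colon \cB \to \cD$; we
omit the inclusions from formulas. Both adjoints are triangulated functors, and
$\gamma^! C \cong C$ for $C \in \cC$.

\subsection{t-structures}

We follow~\cite[\S1.3]{BBD}. Write $\cD^{\le n} = \cD^{\le 0}[-n]$ and
$\cD^{\ge n} = \cD^{\ge 0}[-n]$. The axioms of a t-structure are the inclusions
$\cD^{\le -1} \subset \cD^{\le 0}$ and $\cD^{\ge 1} \subset \cD^{\ge 0}$, the
vanishing $\Hom(\cD^{\le 0}, \cD^{\ge 1}) = 0$, and the existence for each
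$X \in \cD$ of a \textsf{truncation triangle}
$\tau^{\le 0}X \to X \to \tau^{\ge 1}X$ with outer terms in $\cD^{\le 0}$
and~$\cD^{\ge 1}$. They imply that
\begin{equation}
\label{eq:orthogonal}
X \in \cD^{\le n} \iff \Hom(X, \cD^{\ge n+1}) = 0,
\end{equation}
so $\cD^{\le n}$ is closed under extensions. The heart
$\cD^{\le 0} \cap \cD^{\ge 0}$ is abelian, and the cohomology functors~$\cH^n$
take distinguished triangles to long exact sequences in it. By the adjunction
properties of the truncations, $\cH^0$ gives a bijection
\begin{equation}
\label{eq:H0}
\Hom(S, Y) \cong \Hom(\cH^0(S), \cH^0(Y))
\qquad \text{for } S \in \cD^{\le 0},\ Y \in \cD^{\ge 0}.
\end{equation}
We call $\tau$ \textsf{bounded} if each object lies in
$\cD^{\ge -n} \cap \cD^{\le n}$ for some~$n$. We call it \textsf{noetherian}
(resp.\ \textsf{artinian}) if no object of the heart has an infinite strictly
increasing (resp.\ decreasing) chain of subobjects.

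\subsection{Fibers of compositions}
\label{ss:fibers}

For composable morphisms $f$ and~$g$, the octahedral axiom gives a
distinguished triangle $\fib(f) \to \fib(g \circ f) \to \fib(g)$. Thus, if the
factors of a finite composition have their fibers in an extension closed
subcategory, then so does the composition. The same holds for cones.

\section{Induced t-structures}
\label{sec:induced}

We prove two lemmas, one for each hypothesis of
Theorem~\ref{thm:main}\ref{main-a}, and then combine them.

\subsection{t-amplitude of the projection functor}

The first lemma is a slight variant of one implication
in~\cite[Lemma~4.7]{KLP}.

\begin{lemma}
\label{lem:amplitude}
Assume that $\tau$ restricts to~$\cB$. If $X \in \cD^{\le 0}$ and
$\Hom(X, \cB^{\ge 0}) = 0$, then $\gamma^! X \in \cC^{\le 0}$. In particular,
$\gamma^!(\cD^{\le -1}) \subset \cC^{\le 0}$.
\end{lemma}

\begin{proof}
By adjunction $\Hom(\beta^* X, \cB^{\ge 0}) = 0$, so
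$\beta^* X \in \cD^{\le -1}$ by~\eqref{eq:orthogonal} for the restricted
t-structure on~$\cB$. Hence both outer terms of the rotated triangle
$\beta^* X[-1] \to \gamma^! X \to X$ of~\eqref{eq:sod} lie in~$\cD^{\le 0}$,
and so does the middle one.
\end{proof}

\subsection{Killing morphisms}

The second lemma does not involve the decomposition.

\begin{lemma}
\label{lem:kill}
Assume that $\tau$ is noetherian, and let $\cS \subset \cD^{\le 0}$ be any
subcategory. For every $X \in \cD$ there is a finite chain of morphisms
$X \to \dots \to Y$, each with fiber in $\cS$ or in~$\cD^{\le -1}$, such that
$Y \in \cD^{\ge 0}$ and $\Hom(\cS, Y) = 0$.
\end{lemma}

\begin{proof}
Put $Y_0 \coloneqq \tau^{\ge 0} X$. If $\Hom(\cS, Y_n) = 0$, stop and take
$Y = Y_n$. Otherwise choose a nonzero morphism $f_n \colon S_n \to Y_n$ with
$S_n \in \cS$, and put $Y_{n+1} \coloneqq \tau^{\ge 0} \cone(f_n)$. The fibers
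in the chain
\begin{equation*}
X \to Y_0 \to \cone(f_0) \to Y_1 \to \cone(f_1) \to Y_2 \to \cdots
\end{equation*}
lie alternately in $\cD^{\le -1}$ and in~$\cS$. Since $\cH^1(S_n) = 0$ and
$\cH^0(\cone(f_n)) = \cH^0(Y_{n+1})$, we have exact sequences
\begin{equation*}
\cH^0(S_n) \xrightarrow{\ \cH^0(f_n)\ } \cH^0(Y_n)
\longrightarrow \cH^0(Y_{n+1}) \longrightarrow 0,
\end{equation*}
in which $\cH^0(f_n) \ne 0$ by~\eqref{eq:H0}. So the kernels of the
epimorphisms $\cH^0(Y_0) \to \cH^0(Y_n)$ increase strictly with~$n$. As $\tau$
is noetherian, the process stops.
\end{proof}

\subsection{The main theorem}
\label{ss:proof}

It remains to project this chain to~$\cC$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
\ref{main-a}
The subcategory $\cC^{\le 0}$ is closed under extensions and under~$[1]$, and
$\cC^{\ge 1}$ is by definition its right $\Hom$-orthogonal in~$\cC$. So the
only axiom to check is the existence of truncation triangles.

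Let $C \in \cC$, and let $C \to \dots \to Y$ be the chain given by
Lemma~\ref{lem:kill} for $\cS = \cC^{\le 0}$. The functor~$\gamma^!$ maps
$\cC^{\le 0}$ to itself, and it maps $\cD^{\le -1}$ to~$\cC^{\le 0}$ by
Lemma~\ref{lem:amplitude}. Hence each morphism of the chain
$C \cong \gamma^! C \to \dots \to \gamma^! Y$ has fiber in~$\cC^{\le 0}$.
By~\S\ref{ss:fibers} we obtain a distinguished triangle
\begin{equation*}
C' \to C \to \gamma^! Y \qquad \text{with } C' \in \cC^{\le 0}.
\end{equation*}
Moreover $\Hom(\cC^{\le 0}, \gamma^! Y) = \Hom(\cC^{\le 0}, Y) = 0$, that is,
$\gamma^! Y \in \cC^{\ge 1}$. This is the required triangle.

If $\tau$ is bounded then so is the induced t-structure,
because~\eqref{eq:induced-C} gives $\cC \cap \cD^{\le n} = \cC^{\le n}$ and
$\cC \cap \cD^{\ge -n} \subset \cC^{\ge -n}$.

\ref{main-b}
Apply~\ref{main-a} to $\cD^{\op} = \langle \cC^{\op}, \cB^{\op} \rangle$ with
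the t-structure $((\cD^{\ge 0})^{\op}, (\cD^{\le 0})^{\op})$. This t-structure
restricts to~$\cC^{\op}$, and its heart is opposite to that of~$\tau$, hence
noetherian.
\end{proof}

\section{Complements}
\label{sec:complements}

We now apply Lemma~\ref{lem:kill} to two other subcategories~$\cS$.

\subsection{Perverse t-structures}

A triangulated functor is \textsf{right} (resp.\ \textsf{left})
\textsf{t-exact} if it preserves connective parts~$\cD^{\le 0}$ (resp.\
coconnective parts~$\cD^{\ge 0}$). It is \textsf{t-exact} if it preserves both,
in which case it commutes with truncations.

\begin{theorem}[{\cite[Theorem~5.7]{KLP}}]
\label{thm:perverse}
Under the hypotheses of Theorem~\textup{\ref{thm:main}\ref{main-a}},
equip~$\cC$ with the induced t-structure.
\begin{enumerate}[label={\textup{(\arabic*)}}]
\item\label{perv-1}
The subcategory
$\pD^{\le 0} \coloneqq \{\, X \in \cD^{\le 0} \mid \gamma^! X \in \cD^{\le 0} \,\}$
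is the connective part of a t-structure~$\ptau$ on~$\cD$, which is bounded
whenever $\tau$ is.
\item\label{perv-2}
With respect to~$\ptau$, the functor $\gamma$ is right t-exact and $\gamma^!$
is t-exact.
\item\label{perv-3}
The functor $\gamma^!$ maps the connective part, the coconnective part, the
heart, and the categories of bounded below, bounded above, and bounded objects
of~$\ptau$ onto their counterparts in~$\cC$.
\end{enumerate}
Under the hypotheses of Theorem~\textup{\ref{thm:main}\ref{main-b}}, the dual
statements hold for $\cB$, $\beta$, $\beta^*$, and the t-structure with
coconnective part $\{\, X \in \cD^{\ge 0} \mid \beta^* X \in \cD^{\ge 0} \,\}$;
in this case $\beta$ is left t-exact.
\end{theorem}

\begin{proof}
\ref{perv-1}
The subcategory $\pD^{\le 0}$ is closed under extensions and under~$[1]$, and
it contains $\cD^{\le -1}$ by Lemma~\ref{lem:amplitude}. Let $\pD^{\ge 1}$ be
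its right $\Hom$-orthogonal. By~\S\ref{ss:fibers}, Lemma~\ref{lem:kill} for
$\cS = \pD^{\le 0}$ gives every $X \in \cD$ a morphism to an object
of~$\pD^{\ge 1}$ with fiber in~$\pD^{\le 0}$. Thus $\ptau$ is a t-structure.
The claim on boundedness follows from $\cD^{\le -1} \subset \pD^{\le 0}$ and
$\cD^{\ge 1} \subset \pD^{\ge 1}$.

\ref{perv-2}
By definition, $\cC^{\le 0} \subset \pD^{\le 0}$ and
$\gamma^!(\pD^{\le 0}) \subset \cC^{\le 0}$. The first inclusion gives
$\gamma^!(\pD^{\ge 1}) \subset \cC^{\ge 1}$ by adjunction.

\ref{perv-3}
If $C \in \cC^{\ge a} \cap \cC^{\le b}$, then
$C \cong \gamma^!(\ptau^{\ge a}\,\ptau^{\le b} C)$, because $\gamma^!$ is
t-exact and $\gamma^! C \cong C$. Therefore
$\gamma^!(\pD^{\ge a} \cap \pD^{\le b}) = \cC^{\ge a} \cap \cC^{\le b}$. The
same argument works with either bound omitted, and this covers all six cases.

The dual statements follow by passing to~$\cD^{\op}$ as in~\S\ref{ss:proof}.
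\end{proof}

\subsection{The other chain condition}

When $\tau$ is artinian, one can kill the morphisms to~$\cB^{\ge 0}$ instead of
those from~$\cC^{\le 0}$.

\begin{theorem}
\label{thm:either}
Theorem~\textup{\ref{thm:main}} remains true if the words ``noetherian'' and
``artinian'' are interchanged.
\end{theorem}

\begin{proof}
By duality we may assume that $\tau$ is artinian and restricts to~$\cB$. As
in~\S\ref{ss:proof}, it suffices to find a truncation triangle for each
$C \in \cC$. Lemma~\ref{lem:kill}, applied in~$\cD^{\op}$ with
$\cS = (\cB^{\ge 0})^{\op}$, gives a finite chain $X \to \dots \to C$ of
morphisms with cones in $\cB^{\ge 0}$ or~$\cD^{\ge 1}$, such that
$X \in \cD^{\le 0}$ and $\Hom(X, \cB^{\ge 0}) = 0$. None of these cones
receives a nonzero morphism from~$\cC^{\le 0}$, so by~\S\ref{ss:fibers} neither
does the cone~$Y$ of the composition $X \to C$. In the distinguished triangle
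\begin{equation*}
\gamma^! X \to C \to \gamma^! Y,
\end{equation*}
the first term lies in~$\cC^{\le 0}$ by Lemma~\ref{lem:amplitude}, and the last
lies in~$\cC^{\ge 1}$ by adjunction.
\end{proof}

\begin{example}
Let $E$ be an exceptional coherent sheaf on a smooth proper variety~$V$, and
write $\Db(V) = \langle \cB, E \rangle$. The standard t-structure is noetherian,
and it restricts to~$\langle E \rangle$, whose objects are finite sums of
shifts of~$E$. By Theorem~\ref{thm:either}, the objects of~$\cB$ without
cohomology sheaves in negative degrees form the coconnective part of a bounded
t-structure on~$\cB$.
\end{example}

\end{document}
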